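\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
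\newtheorem{example}[thm]{Example}

\begin{document}
\title[The SU(3) Casson invariant for Seifert fibered spheres]{The Integer Valued SU(3) Casson Invariant for All Seifert Fibered Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Seifert fibered homology sphere with any number of singular fibers, we show that the integer valued $SU(3)$ Casson invariant is the total dimension of the intersection cohomology of the closure of the irreducible part of the representation variety. We evaluate this dimension by a closed formula in the Seifert invariants and find its asymptotic growth. We also prove that it is always even, which confirms a conjecture of Boden, Herald and Kirk for these manifolds.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the integer valued $SU(3)$ Casson invariant $\tau_{SU(3)}$ of \cite{BHK1} for every Seifert fibered homology sphere $\Si=\Si(a_1,\dots,a_n)$.

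The case $n=3$ is the main theorem of Boden, Herald and Kirk \cite{BHK2}, which builds on work of Boden \cite{B2}. There the components of the representation variety $R(\Si,SU(3))$ are points and 2-spheres. Each component that contains an irreducible representation contributes its Euler characteristic to $\tau_{SU(3)}$, and the others contribute nothing. Later, Boden and Himpel \cite{BHi} computed the invariant for splices of certain torus knot complements, and Bai and Zhang \cite{BZ} constructed perturbative Casson invariants in all ranks. We know of no earlier computation of $\tau_{SU(3)}(\Si)$ for $n\ge4$.

For $n\geq 4$ the components are projective varieties of complex dimension up to $3n-8$. They can be singular along families of reducible representations, and their contributions are in general not their Euler characteristics. The correct quantity is the Euler characteristic $I\chi$ of rational intersection cohomology in middle perversity.

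Section \ref{s2} describes the components as moduli spaces of parabolic bundles. Section \ref{s3} realizes their small resolutions as perturbed flat moduli spaces, and Section \ref{s4} contains two spectral flow calculations. The main theorem and its numerical consequences are proved in Section \ref{s5}.

Let $h\in\pi_1\Si$ be the class of a regular fiber and let $x_1,\dots,x_n$ be the other standard generators, as in (\ref{pres}). Apart from the trivial representation, a component $C$ of $R(\Si,SU(3))$ is of one of three kinds.
\begin{description}
\item[Irreducible] All points of $C$ are irreducible, and $C$ is smooth.
\item[Reducible] All points of $C$ are reducible, and the image of $h$ is not central.
\item[Mixed] The image of $h$ is $I$, and the reducible points form a nonempty, smooth, proper subvariety $C^\red$. We let $m=m(C)\ge3$ be the number of generators $x_i$ whose image is not $I$.
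\end{description}

Our main result is Theorem \ref{main}.

\medskip\noindent
{\bf Theorem.} {\it Irreducible, reducible and mixed components contribute
$$\chi(C),\qquad 0,\qquad \chi(C)+(m-3)\chi(C^\red)$$
to $\tau_{SU(3)}(\Si(a_1,\dots,a_n))$. In the first and third cases this number is $I\chi(C)$. If $\overline{R^*}$ denotes the closure of the irreducible part of $R(\Si,SU(3))$, then}
$$\tau_{SU(3)}(\Si)=I\chi\big(\overline{R^*}\big)=\dim IH^*\big(\overline{R^*};\QQ\big).$$

When $n=3$ we always have $m=3$, and the contributions $1,2,0,2$ of \cite{BHK2} are recovered.

The values tabulated in \cite{BHK2} come from an enumeration of the components. Theorem \ref{closed} carries out the sum over components for all $n$ at once. It expresses $\tau_{SU(3)}(\Si)$, and every intersection Betti number of $\overline{R^*}$, by an explicit finite sum in the Seifert invariants. It implies that, for fixed $n\geq 3$,
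$$\tau_{SU(3)}(\Si)\sim\frac{(n-2)(5n-11)}{480}\,(a_1\cdots a_n)^2\qquad\text{as }\min_i a_i\to\infty .$$
It was conjectured in \cite{BHK2} that $\tau_{SU(3)}$ takes only even values. Theorem \ref{even} proves this for all Seifert fibered homology spheres.

Here is an outline of the proof for a mixed component $C$. We follow \cite{BHK2} in twisting the flatness equation along a singular fiber, but we use a class function which is linear in the logarithms of the eigenvalues. On irreducible connections, its only effect is to move the parabolic weights off a wall. The perturbed irreducible moduli space is therefore a small resolution of $C$ of the kind found by Boden and Hu \cite{BHu}. Along $C^\red$ there are $4m-8$ normal zero modes. Their first variation is a cup product form on the complement of the fiber. The circle action shows that this form is nondegenerate, and the quaternionic structure of $\CC^2$ shows that its signature is zero. Half of the zero modes therefore move in each direction, and this makes the correction term in $\tau_{SU(3)}$ vanish.

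The use of cup products to compute spectral flow goes back to Kirk and Klassen \cite{KK}. The form of our answer has an algebraic counterpart, which we do not use, in the identification of Donaldson--Thomas invariants with intersection cohomology due to Meinhardt and Reineke (see \cite{Me}).

\medskip\noindent
{\bf Notation.} The integers $a_1,\dots,a_n\geq2$ are pairwise coprime, $n\ge3$, and $a=a_1\cdots a_n$. We fix integers $b_i$ with $\sum b_i/a_i=1/a$. The fractional part of $s$ is $\{s\}$. Dimensions of twisted cohomology groups are real, while those of varieties and of $\Hom$ and $\Ext$ groups are complex.

\section{SU(3) representation spaces of Seifert fibered spheres}\label{s2}

\subsection{Cohomology calculations}
We use the presentation
\begin{equation}\label{pres}
\pi_1\Si=\langle x_1,\dots,x_n,h\mid h\text{ central},\ x_i^{a_i}=h^{b_i},\ x_1\cdots x_n=1\rangle .
\end{equation}
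An irreducible $SU(3)$ representation sends $h$ to the center. Since $\pi_1\Si$ is perfect, a nontrivial reducible one has the form $\rho'\oplus1$, where $\rho'$ is an irreducible $SU(2)$ representation and $\rho'(h)=\pm I$. The images of $h$ and of the $x_i$ thus lie in finitely many conjugacy classes, and these classes are constant on components. At $\rho'\oplus 1$ we have $su(3)=s(u(2)\times u(1))\oplus\CC^2$, and $\pi_1\Si$ acts on $\CC^2$ by $\rho'$.

Let $\Gamma=\langle x_1,\dots,x_n\mid x_1\cdots x_n=1\rangle$. For a representation $V$ of $\Gamma$, let $H^1_{\rm par}(\Gamma;V)$ consist of the classes of cocycles $u$ with $u(x_i)\in(x_i-1)V$ for all $i$. The following calculation is standard.

\begin{lem}\label{coho}
\begin{enumerate}
\item[(i)] If $V$ is an orthogonal representation of $\Gamma$ with no nonzero invariant vector, then
$\dim H^1_{\rm par}(\Gamma;V)=\sum_i\dim (x_i-1)V-2\dim V$.
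\item[(ii)] If $V$ is an orthogonal representation of $\pi_1\Si$ with no nonzero invariant vector, and $h$ acts trivially, then $H^1(\Si;V)=H^1_{\rm par}(\Gamma;V)$.
\item[(iii)] If $\rho'(h)=-I$, then $H^1(\Si;\CC^2)=0$. If $\rho'(h)=I$, then $\dim H^1(\Si;\CC^2)=4m-8$, where $m=\#\{i\mid\rho'(x_i)\ne I\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The cocycles in (i) form the kernel of
\begin{equation}\label{prod}
\textstyle\bigoplus_i(x_i-1)V\longrightarrow V,\qquad (u_i)\mapsto\sum_i x_1\cdots x_{i-1}u_i .
\end{equation}
A vector orthogonal to the image is fixed by $x_1$, then by $x_2$, and so on. Hence (\ref{prod}) is onto. The coboundaries form a copy of $V$, and (i) follows.

For a cocycle $u$ as in (ii), centrality of $h$ shows that $u(h)$ is invariant, so $u(h)=0$. The relation $x_i^{a_i}=h^{b_i}$ then reads $(1+x_i+\dots+x_i^{a_i-1})u(x_i)=0$, which means that $u(x_i)\in(x_i-1)V$. This proves (ii) and the second part of (iii). The first part holds because a central element acts trivially on cohomology.
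\end{proof}

For $V=su(3)$, the map (\ref{prod}) is the differential of multiplication on a product of conjugacy classes. By the implicit function theorem, an irreducible representation of $\Gamma$ therefore persists under any small change of the conjugacy classes of the $x_i$.

\subsection{Parabolic bundles}\label{par}
We consider parabolic bundles on $\PP^1$ with marked points $p_1,\dots,p_n$. Unless we say otherwise, the weights at $p_i$ lie in $\frac1{a_i}\ZZ\cap[0,1)$. The parabolic degree is then $d/a$ for an integer $d$, which we call the {\it degree}. The {\it type} of a bundle consists of its rank, its degree and its weights with multiplicity. Types add under direct sum.

The Euler form $\langle E,F\rangle=\dim\Hom(E,F)-\dim\Ext^1(E,F)$ of parabolic bundles depends only on their types. For each $x\in\ZZ$ there is exactly one line bundle $L_x$ of degree $x$, and its weights are $\{xb_i/a_i\}$. We have $\langle E,F\rangle=\langle L_0,E^*\otimes F\rangle$, and by Riemann--Roch $\langle L_0,E\rangle$ is the rank of $E$ plus the ordinary degree of the underlying bundle. Let $v_i(x)\in\{0,\dots,a_i-1\}$ be the residue of $-xb_i$ modulo $a_i$. Then
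\begin{equation}\label{cdef}
-\langle L_j,L_k\rangle=c(j-k),\qquad\text{where}\quad c(x)=\frac xa-1+\sum_i\frac{v_i(x)}{a_i}=\sum_i\Big\lceil\frac{xb_i}{a_i}\Big\rceil-1 .
\end{equation}

We need two known results. Both hold for arbitrary real weights; for genus zero see also \cite{B1,FuS,Ho}.

The first is the theorem of Mehta and Seshadri \cite{MS}. The moduli space $M_\ga$ of semistable bundles of type $\ga$ is either empty or an irreducible projective variety. Its stable locus is smooth of dimension $1-\langle\ga,\ga\rangle$. In parabolic degree zero, $M_\ga$ is homeomorphic to the space of conjugacy classes of unitary representations of $\Gamma$ in which $x_i$ has the eigenvalues $e^{2\pi i\beta}$, with $\beta$ running over the weights at $p_i$. Stable bundles correspond to irreducible representations, and the tangent space there is $H^1_{\rm par}$ with adjoint coefficients.

The second is the recursion of Atiyah--Bott and Nitsure \cite{AB,Ni}. The gauge equivariant rational cohomology of the space of semistable structures of type $\ga$ lies in even degrees. Let $S(\ga)$ be its Poincar\'e series, in a variable $q$ of degree two. The Harder--Narasimhan stratum with quotients $\ga_1,\dots,\ga_k$ of decreasing slope has codimension $-\sum_{i<j}\langle\ga_i,\ga_j\rangle$ and Poincar\'e series $\prod S(\ga_i)$. In rank $r$ the sum over all strata is
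\begin{equation}\label{HN}
\sum q^{-\sum_{i<j}\langle\ga_i,\ga_j\rangle}\prod_i S(\ga_i)=B(\ga):=\frac{\prod_{i=1}^n \Phi_i(\ga)}{\prod_{k=1}^r(1-q^k)\prod_{k=1}^{r-1}(1-q^k)},
\end{equation}
where $\Phi_i(\ga)$ is the Poincar\'e polynomial of the flag variety at $p_i$. If all semistable bundles of type $\ga$ are stable, then $M_\ga$ has Poincar\'e polynomial $(1-q)S(\ga)$.

\begin{prop}\label{comps}
The components of $R(\Si,SU(3))$ on which $h$ is central are the nonempty spaces $M_\ga$, where $\ga$ has rank $3$ and degree $d\in\{0,1,2\}$. The type $3L_0$ gives the trivial representation. Any other $M_\ga$ contains reducible points if and only if $\ga=L_0+\de$, where $\de$ has rank $2$ and degree $0$ and $M_\de\neq\varnothing$. In that case the reducible locus is $M_\de$, and all points of $M_\de$ are stable.
\end{prop}

\begin{proof}
Shift all the weights at $p_i$ by $-db_i/3a_i$, that is, tensor with a parabolic line bundle with real weights (see \cite[\S5]{BY}). This preserves stability and semistability, and it makes the parabolic degree zero. As $\ga$ varies with $d$ fixed, the Mehta--Seshadri theorem gives exactly the $U(3)$ representations of (\ref{pres}) with $h\mapsto e^{-2\pi id/3}I$. These lie in $SU(3)$ because $\pi_1\Si$ is perfect.

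A strictly semistable bundle has a Jordan--H\"older factor of rank one and degree $d/3$. So $d=0$ and this factor is $L_0$. Likewise, a strictly semistable bundle of rank two and degree zero has type $2L_0$.
\end{proof}

\subsection{Small resolutions}\label{res}
Let $C=M_\ga$, where $\ga=L_0+\de\neq 3L_0$ and $C^\red=M_\de\ne\varnothing$. An irreducible $SU(2)$ representation is noncentral on at least three of the $x_i$. Thus $m\geq3$, and after renumbering we may assume that the weights of $\ga$ at $p_n$ are $0<\beta<1-\beta$. For small $\ep>0$, let $\widetilde C$ be the moduli space obtained when these weights are replaced by
\begin{equation}\label{wts}
2\ep,\qquad\beta-\ep,\qquad 1-\beta-\ep .
\end{equation}
The next result is an instance of the construction in \cite{BHu}. It shows in particular that $C$ is mixed, so the list of components in the introduction is complete.

\begin{prop}\label{small}
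The variety $\widetilde C$ is smooth and connected. There is a small resolution $\widetilde C\to C$ which is an isomorphism over $C-C^\red\neq\varnothing$ and has fibers $\PP^{m-3}$ over $C^\red$. Hence $IH^*(C)=H^*(\widetilde C)$ vanishes in odd degrees, and
\begin{align}
I\chi(C)=\chi(\widetilde C)&=\chi(C)+(m-3)\chi(C^\red),\label{ichi}\\
\sum_k\dim IH^{2k}(C)\,q^k&=(1-q)S(\ga)-q^{-\langle L_0,\de\rangle}S(\de).\label{IP}
\end{align}
\end{prop}

\begin{proof}
The change of weights alters the parabolic degree of a proper subbundle by $\pm\ep$ or $\pm2\ep$. Hence $\ep$-semistable bundles are $\ep$-stable. Moreover stable bundles are $\ep$-stable, and $\ep$-stable bundles are semistable. We obtain a morphism $\widetilde C\to C$ from a smooth variety, which is an isomorphism over the stable locus.

A strictly semistable bundle $E$ has Jordan--H\"older factors $L_0$ and $F\in M_\de$. Their new parabolic degrees are $2\ep$ and $-2\ep$. So $E$ is $\ep$-stable exactly when it is a nonsplit extension $0\to F\to E\to L_0\to0$. The weights of $F$ add up to $1$ at $m$ of the marked points and vanish at the others, and $F^*$ has the same type as $F$. Therefore
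$$\dim \Ext^1(L_0,F)=-\langle L_0,\de\rangle=-\langle\de,L_0\rangle=m-2 .$$
The fibers over $C^\red$ are thus copies of $\PP^{m-3}$, and
$$\dim\widetilde C-\dim C^\red=\langle\de,\de\rangle-\langle\ga,\ga\rangle=2m-5>2(m-3).$$
This shows that the morphism is birational and small. By \cite[\S6.2]{GM} we have $IH^*(C)=H^*(\widetilde C)$, and (\ref{ichi}) follows.

For the new weights, the old semistable locus is the union of two Harder--Narasimhan strata: the $\ep$-stable locus and the stratum of type $(L_0,\de)$. Both have cohomology only in even degrees, so the Gysin sequence splits. Since $S(L_0)=1/(1-q)$, this gives (\ref{IP}).
\end{proof}

\section{Perturbations}\label{s3}

\subsection{Gauge theory preliminaries}\label{prelim}
Let $f$ be an admissible perturbation in the sense of \cite{BH1}. An $SU(3)$ connection $A$ is {\it $f$-perturbed flat} if $\star F_A=4\pi^2\nabla f(A)$. The moduli space $\cM_f$ of such connections is compact, and as $f\to0$ its points accumulate only at flat orbits. Put
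$$\star d_{A,f}=\star d_A-4\pi^2\Hess f(A),\qquad D_{A,f}(\sigma,\al)=(d_A^*\al,\ d_A\sigma+\star d_{A,f}\al),$$
where $(\sigma,\al)\in\Omega^{0}\oplus\Omega^1$ has coefficients in $su(3)$. At a perturbed flat connection we have $d_{A,f}d_A=0$, and the kernel of $D_{A,f}$ is $H^0_A\oplus H^1_{A,f}$, where $H^1_{A,f}=\ker d_{A,f}/\operatorname{im}d_A$.

We write $SF$ for the spectral flow of these operators, and $SF_{\CC^2}$ for its $\CC^2$ part along reducible connections. Eigenvalues are counted with real multiplicity, and zero modes at the endpoints count as positive. Let $\Theta$ be the trivial connection. For small generic $f$,
\begin{equation}\label{tau}
\begin{split}
\tau_{SU(3)}(\Si)={}&\sum_{[A]\in\cM_f^*}(-1)^{SF(\Theta,A)}\\
&+\frac14\sum_{[A]\in\cM_f^\red}(-1)^{SF(\Theta,A)}\Big(2SF_{\CC^2}(\widehat A,A)+\dim H^1_{\widehat A}(\Si;\CC^2)\Big).
\end{split}
\end{equation}
The sums run over the irreducible and the nonabelian reducible orbits, and $\widehat A$ is a reducible flat connection near $A$. The definition in \cite{BHK1} uses two extremal base points on each component of the reducible flat moduli space. By Lemma \ref{coho}, the kernel of the $\CC^2$ operator has constant dimension on such a component. So there is no $\CC^2$ spectral flow along it, and that definition reduces to (\ref{tau}).

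The {\it contribution} of a component $C$ is the part of (\ref{tau}) that comes from orbits near $C$. It is independent of $f$, because the cobordisms in the invariance proof \cite{BH1,BHK1} stay in disjoint neighborhoods of the components. We will use two facts about a small perturbation $f$ that is not generic.
\begin{enumerate}
\item[(a)] Suppose a component $N$ of $\cM_f$ consists of irreducible orbits and is a manifold with tangent spaces $H^1_{A,f}(\Si;su(3))$. After a further small generic perturbation, its signed count is $(-1)^{SF(\Theta,A)}\chi(N)$ for any $[A]\in N$. This is \cite[Proposition 8]{BH2}.
\item[(b)] Suppose $H^1_{A,f}(\Si;\CC^2)=0$ on a compact subset of $\cM^\red_f$. After a further sufficiently small perturbation, all nearby perturbed flat orbits are reducible, and the $\CC^2$ spectral flow to them is zero. Indeed, the $\CC^2$ operator stays invertible, and the stabilizer $U(1)$ acts trivially on the Kuranishi model.
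\end{enumerate}

\subsection{A linear twisting perturbation}
Fix a mixed component $C$, with the notation of Subsection \ref{res}. Write $\Si=Y\cup_TZ$, where $Y$ is a fibered solid torus around the $n$-th singular fiber. The group $\pi_1Z$ is given by (\ref{pres}) without the relation $x_n^{a_n}=h^{b_n}$. Choose integers $k,l$ with $b_nk+a_nl=1$. Then
$$\mu=x_n^{a_n}h^{-b_n}\qquad\text{and}\qquad\la=x_n^kh^l$$
are a meridian and a longitude of $Y$, and $h=\mu^{-k}\la^{a_n}$. Use them to identify $Y$ with $D^2\times\RR/\ZZ$, with coordinates $(z,\theta)$.

Since $k$ is prime to $a_n$, the representations in $C$ send $\la$ to a fixed conjugacy class with three distinct eigenvalues $\zeta,\bar\zeta,1$. Put
$$\xi=2\pi i\,\diag(-1,-1,2).$$
For a matrix $\Lambda$ near this class, let $\xi(\Lambda)$ be the conjugate of $\xi$ whose $4\pi i$-eigenline is the eigenline of $\Lambda$ with eigenvalue near $1$. Let $g(\Lambda)$ be a nonzero constant times the argument of that eigenvalue. The eigenvalues are simple, so $g$ is a smooth function of the trace, and we extend it to $SU(3)$ with a cutoff function of the trace. Near the given class, its gradient is a constant multiple of $\xi(\Lambda)$. Define the admissible function
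$$f(A)=\int_{D^2}g(\hol_zA)\,\nu .$$
Here $\hol_zA$ is the holonomy around $\{z\}\times\RR/\ZZ$, and $\nu$ is a bump 2-form of integral one supported near the center of the disk.

The holonomies around these circles form a section $\hol A$ of the endomorphism bundle over $Y$. By the usual formula for the gradient (see \cite[\S4.2]{BHK2}), the curvature of a $tf$-perturbed flat connection is a section of the adjoint bundle times $\nu$. Its contraction with $\partial_\theta$ therefore vanishes, so $\hol A$ is parallel, as Floer observed. We normalize the constant in $g$ so that, when $\hol A$ is near the given class, the perturbed flatness equation is
\begin{equation}\label{pf}
F_A=-t\,\xi(\hol A)\,\nu .
\end{equation}

A solution of (\ref{pf}) is flat on $Z$. On $Y$ it is diagonal with respect to the eigenlines of $\hol A$. Its holonomy representation $\rho$ of $\pi_1Z$ thus satisfies
\begin{equation}\label{bc}
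\rho(\mu)=\exp\big(t\,\xi(\rho(\la))\big).
\end{equation}
Conversely, a diagonal connection on $Y$ is determined up to gauge by its curvature and its longitudinal holonomy, and the latter can be prescribed. Also, every parallel automorphism over $T$ is diagonal and extends over $Y$. So the gauge orbits of solutions of (\ref{pf}) correspond bijectively to the conjugacy classes of solutions of (\ref{bc}), and the stabilizers agree.

\subsection{The effect of the perturbation on a mixed component}
Extend $\nu$ by zero to a closed form on $\Si$, and choose a real 1-form $\om$ with $d\om=-\nu$. We represent the points of $C^\red$ by flat $SU(2)\times\{1\}$ connections $A_0$.

\begin{prop}\label{pmod}
For small $t>0$, the part of $\cM_{tf}$ near $C$ is the disjoint union of a set $C_t^*$ of irreducible orbits, homeomorphic to $\widetilde C$, and the set of reducible orbits
$$C_t^\red=\{[A_0+t\xi\om]\mid[A_0]\in C^\red\}.$$
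\end{prop}

\begin{proof}
The matrix $\xi$ commutes with $S(U(2)\times U(1))$, so $A_0+t\xi\om$ solves (\ref{pf}). Conversely, a reducible solution $A$ near $C$ lies near $C^\red$. In a suitable gauge it is an $S(U(2)\times U(1))$ connection with $\xi(\hol A)=\xi$. Then $A-t\xi\om$ is flat, and its orbit lies in $C^\red$.

Let $\rho$ be an irreducible solution of (\ref{bc}) near $C$. Then $\rho(h)$ is central and close to $I$, so it equals $I$. For $i<n$ the matrix $\rho(x_i)$ has order dividing $a_i$, so its conjugacy class is the one it has on $C$. In an eigenbasis of $\rho(\la)$, equation (\ref{bc}) reads $\rho(x_n)^{a_n}=\exp(t\xi)$. Hence
$$\rho(x_n)=\diag(e^{2\pi i\beta},e^{-2\pi i\beta},1)\exp(t\xi/a_n).$$
These are the conjugacy classes given by the weights (\ref{wts}) with $\ep=t/a_n$.

Conversely, take a representation of $\Gamma$ with these conjugacy classes and set $\rho(h)=I$. It solves (\ref{bc}), and it is irreducible because all points of $\widetilde C$ are stable. By compactness it is near $C$ when $t$ is small. The holonomy map is a continuous injection on the compact part of $\cM_{tf}$ near $C$, so it identifies $C_t^*$ homeomorphically with $\widetilde C$.
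\end{proof}

\begin{prop}\label{nondeg}
For small $t>0$, the space $C_t^*$ is a manifold with tangent spaces $H^1_{A,tf}(\Si;su(3))$.
\end{prop}

\begin{proof}
Let $[A]\in C_t^*$ have holonomy $\rho$, and choose a gauge in which $A$ is diagonal on $Y$. Write $su(3)=\ft\oplus\ft^\perp$, where $\ft$ is the diagonal subalgebra. The Hessian of $f$ involves only forms on $Y$, and it has three properties there.
\begin{itemize}
\item It preserves the splitting, by equivariance under the maximal torus.
\item It vanishes on $\ft$-valued forms, since $f$ is affine on diagonal connections near $A$.
\item It vanishes on forms with no $d\theta$ component, since these do not affect $\hol_z$.
\end{itemize}

Suppose $d_{A,tf}\al=0$, and let $\al^\perp$ be the $\ft^\perp$ part of $\al|_Y$. Since $\rho(\la)$ has distinct eigenvalues, the covariant derivative $\nabla_\theta$ is invertible on $\ft^\perp$-valued functions on each circle $\{z\}\times\RR/\ZZ$. After subtracting a form $d_A\sigma$, we may therefore assume that $\al^\perp$ has no $d\theta$ component. Now the Hessian kills $\al$, so $d_A\al=0$. Contracting with $\partial_\theta$ gives $\nabla_\theta\al^\perp=0$, whence $\al^\perp=0$. After subtracting another exact form, we have $\al|_Y=K\,d\theta$ for a constant $K\in\ft$.

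The restriction $\al|_Z$ defines a cocycle $u$ on $\pi_1Z$ with $u(\mu)=0$ and $u(\la)=K$. Thus $u(h)=a_nK$. But $h$ is central and acts trivially, so $u(h)$ is an invariant vector. Since $\rho$ is irreducible, $K=0$. Therefore $\al|_Y=0$ and $u(h)=u(x_n)=0$. As in Lemma \ref{coho}, we have $u(x_i)\in(x_i-1)su(3)$ for $i<n$. So restriction to $Z$ defines a map
$$H^1_{A,tf}(\Si;su(3))\longrightarrow H^1_{\rm par}(\Gamma;su(3)_\rho).$$
This map is injective. Indeed, if $\al|_Y=0$ and $\al|_Z=d_A\sigma$, then $\sigma$ is parallel on $T$. It is then a constant element of $\ft$ there, and it extends over $Y$ as a parallel section.

The target has the same real dimension as $\widetilde C$. By Proposition \ref{pmod}, the Kuranishi model embeds a topological manifold of that dimension into $H^1_{A,tf}(\Si;su(3))$, as the zero set of the obstruction map. By invariance of domain, the dimensions agree and the obstruction map vanishes near the origin.
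\end{proof}

\section{Spectral flow arguments}\label{s4}

\subsection{The sign of an irreducible connection}
For Brieskorn spheres the next result is \cite[Proposition 5.1]{B2}. We give a direct proof for all $n$.

\begin{prop}\label{sign}
If $A$ is an irreducible flat $SU(3)$ connection on $\Si$, then $SF(\Theta,A)$ is even.
\end{prop}

\begin{proof}
The parity does not depend on the metric or on the gauge representative. We repeatedly use the fact that a path of operators has even spectral flow if all of their eigenspaces are even dimensional.

Let $X$ be the base orbifold, and let $\vartheta$ be a connection form for the circle action, of period one on regular fibers. Give $\Si$ the metric $\vartheta^2+g_X$, and write $d\vartheta=\kappa\,{\rm vol}_X$. The holonomy of $A$ around a regular fiber is scalar. Adding a suitable imaginary multiple of $\vartheta\cdot I$ to $A$ gives a $U(3)$ connection with trivial holonomy around regular fibers and with horizontal curvature. This connection is pulled back from an orbifold bundle over $X$.

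That bundle splits smoothly into three orbifold line bundles. To see this, split it near the cone points, and extend the splitting using the simple connectivity of the flag manifold. Join our connection linearly to a split connection over $X$, pull back, and take trace free parts. We obtain a path $A_s$, $0\le s\le1$, of $SU(3)$ connections starting at $A$, whose adjoint connections are pulled back from $X$.

The connection $A_1$ preserves a splitting into line bundles. These are trivial on $\Si$, so $A_1$ is gauge equivalent to a diagonal connection. For any diagonal connection, the operator $D$ is complex linear on $\ft^\perp$ and is a sum of two identical operators on $\ft$. Hence $SF(\Theta,A_1)$ is even.

The circle acts on forms and commutes with every $D_{A_s}$. Its nontrivial irreducible real representations are two dimensional, so only invariant forms affect the parity of $SF(D_{A_s})$. An invariant pair has the form $(\sigma,\phi\vartheta+\al)$, where $\sigma,\phi$ are 0-forms and $\al$ is a 1-form on $X$. On such pairs $D_{A_s}$ is the operator $D_{s,1}$ in the self-adjoint family
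$$D_{s,r}(\sigma,\phi,\al)=\big(d_{A_s}^*\al,\ *d_{A_s}\al+r\kappa\phi,\ d_{A_s}\sigma-*d_{A_s}\phi\big),\qquad (s,r)\in[0,1]^2 ,$$
where $*$ is the Hodge star of $X$. By homotopy invariance it suffices to examine the other three sides of the square.

For $r=0$, the operators commute with the complex structure $(\sigma,\phi,\al)\mapsto(\phi,-\sigma,*\al)$. For $s=1$, the splitting $\ft\oplus\ft^\perp$ again makes all multiplicities even. For $s=0$, flatness makes $d_A\sigma$ and $*d_A\phi$ orthogonal. Irreducibility then shows that the kernel consists of the triples $(0,0,\al)$ with $\al$ harmonic. It does not depend on $r$, so this side has no spectral flow.
\end{proof}

\subsection{The spectral flow along the reducible stratum}
We return to the mixed component $C$ and the perturbation $f$. For $n=3$, a twisting perturbation was shown to have normal spectral flow $-2$ in \cite[\S5]{BHK2}, by a splitting argument.

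\begin{thm}\label{half}
For all sufficiently small $t>0$ and all $[A_0]\in C^\red$, the connection $A_t=A_0+t\xi\om$ satisfies
$$H^1_{A_t,tf}(\Si;\CC^2)=0\qquad\text{and}\qquad SF_{\CC^2}(A_0,A_t)=-\tfrac12\dim H^1_{A_0}(\Si;\CC^2)=4-2m .$$
\end{thm}

\begin{proof}
Let $V$ be the flat $\CC^2$ bundle determined by $A_0$, and let $W_t=\star d_{A_t,tf}$ act on $V$-valued 1-forms. Since $H^0(\Si;V)=0$, the kernel of the $\CC^2$ operator at $t=0$ is the space of harmonic 1-forms. The operator varies differentiably in $t$ by bounded terms. By first order perturbation theory \cite{Ka}, its small eigenvalues are $te_j+o(t)$, where the $e_j$ are the eigenvalues of the symmetric form
$$Q(\al,\al')=(\dot W_0\al,\al')_{L^2}$$
on harmonic forms. The error is uniform over the compact set $C^\red$. So it is enough to show that $Q$ is nondegenerate and has signature zero.

Differentiating $W_td_{A_t}\sigma=0$ shows that $\dot W_0d_{A_0}\sigma$ lies in the image of $W_0$, which is orthogonal to all closed forms. Thus $Q$ may be evaluated on arbitrary closed representatives of classes in $H^1(\Si;V)$. The longitude acts on $V$ with eigenvalues $\zeta,\bar\zeta\neq1$. Hence $H^*(Y;V)=H^*(T;V)=0$, and
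$$H^1(Z,T;V)\cong H^1(\Si;V)\cong H^1(Z;V).$$
Choose representatives that vanish on $Y$. The Hessian of $f$ kills them, and $\operatorname{ad}\xi$ acts on $V$ as multiplication by $-6\pi i$. Therefore
\begin{equation}\label{Q}
Q(\al,\al')=-6\pi\int_Z\om\wedge(i\al\wedge\al'),
\end{equation}
where the coefficients are paired by the real inner product. Note that $\om$ is closed on $Z$.

The quaternionic structure of $\CC^2$ gives a parallel isometry $j$ of $V$ with $ji=-ij$. By (\ref{Q}) we have $Q(j\al,j\al')=-Q(\al,\al')$, so the signature of $Q$ is zero.

By Poincar\'e duality, $Q$ is nondegenerate provided that the cup product with $[\om]$ is injective from $H^1(Z;V)$ to $H^2(Z;V)$. Since $h$ has trivial holonomy, parallel transport lifts the circle action on $Z$ to $V$. By averaging, we may represent $[\om]$ and a class $[\al]\in H^1(Z;V)$ by invariant forms on $Z$. Let $\iota$ denote contraction with the generator of the action, which anticommutes with $d$ on invariant forms.

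The section $\iota\al$ is parallel, so it is zero. The function $\iota\om$ is the constant $\int_h\om$. This constant is nonzero, because $\int_\mu\om=-1$ and $h=-(a/a_n)\mu$ in $H_1(Z;\QQ)$. Now suppose that $\om\wedge\al=d_{A_0}\psi$. We may take $\psi$ to be invariant, and then $(\iota\om)\al=-d_{A_0}\iota\psi$. So $\al$ is exact, as required.
\end{proof}

\section{Applications}\label{s5}

\subsection{The contribution of a component}

\begin{thm}\label{main}
Let $C$ be a component of $R(\Si,SU(3))$. If $C$ contains no irreducible representation, it contributes $0$ to $\tau_{SU(3)}(\Si)$. Otherwise it contributes $I\chi(C)=\dim IH^*(C;\QQ)$. This number is $\chi(C)$ for an irreducible component, and it is $\chi(C)+(m-3)\chi(C^\red)$ for a mixed one.
\end{thm}

\begin{proof}
The trivial connection is nondegenerate and does not enter (\ref{tau}). A reducible component contributes $0$, by Lemma \ref{coho}(iii) and fact (b) of Subsection \ref{prelim}. An irreducible component satisfies the hypothesis of fact (a), by Lemma \ref{coho}(ii). By Proposition \ref{sign} it contributes $\chi(C)$, and by Subsection \ref{par} it has no cohomology in odd degrees.

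Let $C$ be mixed. Apply the perturbation $tf$, followed by a much smaller generic perturbation. By Theorem \ref{half} and fact (b), all orbits near $C_t^\red$ are reducible, and each of them satisfies
$$2SF_{\CC^2}(\widehat A,A)+\dim H^1_{\widehat A}(\Si;\CC^2)=0 .$$
So these orbits contribute nothing. By Propositions \ref{pmod} and \ref{nondeg} and fact (a), the connected manifold $C_t^*$ contributes $\pm\chi(\widetilde C)$.

To find the sign, choose an irreducible flat orbit $[B_0]\in C$. By the remark after Lemma \ref{coho}, there are orbits $[B_t]\in C_t^*$ converging to $[B_0]$ as $t\to0$. The kernels of $D_{B_0}$ and $D_{B_t,tf}$ both have dimension $2\dim\widetilde C$. For small $t$, the second kernel therefore accounts for all the eigenvalues near zero, and $SF(B_0,B_t)=0$. The sign is thus positive by Proposition \ref{sign}. Proposition \ref{small} completes the proof.
\end{proof}

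\begin{example}
Consider the irreducible $SU(2)$ representations of $\pi_1\Si(2,3,5,7)$ with $h\mapsto I$. They send $x_1$ to $\pm I$ and are isolated. The spherical triangle inequalities give four conjugacy classes for each sign. So there are four mixed components with $m=3$, which are pointed 2-spheres, and four with $m=4$. Each of the latter is a threefold with one singular point, which the perturbation replaces by a $\PP^1$. Hence $\tau_{SU(3)}(\Si(2,3,5,7))=\chi(\overline{R^*})+4$.
\end{example}

\subsection{A closed formula}
For a single type with generic weights, the recursion (\ref{HN}) was solved by Holla \cite{Ho}. Here we sum over all types, using the fact that line bundles are classified by their degrees.

Recall $v_i$ and $c$ from (\ref{cdef}). For $u\in\ZZ$, put $k_i(u)=\lfloor v_i(u)/2\rfloor+1$ and $l_i(u)=\lfloor(a_i-1-v_i(u))/2\rfloor$. Define
\begin{align*}
F&=\prod_{i=1}^n\Big(1+(a_i-1)(1+q+q^2)+\tfrac16(a_i-1)(a_i-2)(1+q)(1+q+q^2)\Big),\\
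G_u&=q^{c(u)-1}\prod_{i=1}^n\Big(k_i(u)+\big(a_i-k_i(u)-l_i(u)\big)q+l_i(u)q^2\Big),\\
\Pi&=\{(x,y)\in\ZZ^2\mid0\le2x+y<3a,\ \ 0<x+2y\le3a\},
\end{align*}
and set
\begin{equation}\label{N}
\begin{split}
N(q)={}&\frac{3F}{1+q+q^2}-(1+q)\sum_{u=1}^a(G_{u-1}+G_u)+\sum_{(x,y)\in\Pi}q^{c(x)+c(y)+c(x+y)}\\
&+(1-q)(1-q^2)\Big(\frac1{q^2}-\frac1{1+q+q^2}\Big).
\end{split}
\end{equation}

\begin{thm}\label{closed}
For $\Si=\Si(a_1,\dots,a_n)$ we have
$$\sum_k\dim IH^{2k}\big(\overline{R^*}\big)\,q^k=\frac{N(q)}{(1-q)^2(1-q^2)^2}\qquad\text{and}\qquad\tau_{SU(3)}(\Si)=\frac{N^{(4)}(1)}{96}.$$
\end{thm}

\begin{proof}
The second formula follows from the first and Theorem \ref{main}. Let $P$ denote the left side of the first formula. Put $z=1/(1-q)$ and $e(x,y)=c(x)+c(y)+c(x+y)$. In rank two, (\ref{HN}) reads
\begin{equation}\label{rk2}
S(\de)=B(\de)-z^2\sum_{\de=L_j+L_k,\ j>k}q^{c(j-k)} .
\end{equation}
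For a type $\ga$ of rank three and degree $d\in\{0,1,2\}$, define
\begin{equation}\label{rk3}
\begin{split}
\widetilde S(\ga)=B(\ga)&-z\sum_{\ga=L_j+\de,\ 3j\ge d}q^{-\langle L_j,\de\rangle}S(\de)-z\sum_{\ga=\de+L_l,\ 3l<d}q^{-\langle\de,L_l\rangle}S(\de)\\
&-z^3\sum_{\ga=L_j+L_k+L_l,\ j>k>l}q^{e(j-k,k-l)} .
\end{split}
\end{equation}
Without the term $3j=d$, the right side would be $S(\ga)$, by (\ref{HN}). So Proposition \ref{comps} and (\ref{IP}) show that $(1-q)\widetilde S(\ga)$ is the intersection Poincar\'e polynomial of $M_\ga$ whenever $\ga\ne3L_0$. The only semistable bundle of type $rL_0$ is the trivial one, so $S(rL_0)=\prod_{k=1}^r(1-q^k)^{-1}$. Hence
\begin{equation}\label{Psum}
P=(1-q)\sum_\ga\widetilde S(\ga)-\frac1{(1-q^2)(1-q^3)}+\frac{q^{-2}}{(1-q)(1-q^2)} .
\end{equation}
We substitute (\ref{rk2}) into (\ref{rk3}) and sum over $\ga$. Three kinds of terms occur. All the sums below converge as Laurent series in $q$, because $c(x)-x/a$ is bounded.

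\smallskip\noindent{\sc The terms $B(\ga)$.}
Tensoring with $L_1$ shows that the sum of $B(\ga)$ over the types of degree $d$ depends only on $d$ modulo $3$. Each choice of weights occurs for exactly three degrees in $[0,3a)$. At $p_i$ there are $a_i$ choices with one distinct weight, $a_i(a_i-1)$ with two, and $\binom{a_i}3$ with three. The corresponding polynomials $\Phi_i$ are $1$, $1+q+q^2$ and $(1+q)(1+q+q^2)$. Dividing the sum over $0\le d<3a$ by $a$, we find that these terms add up to
$$\frac{3F}{(1-q)^2(1-q^2)^2(1-q^3)} .$$

\smallskip\noindent{\sc The terms $B(\de)$.}
In the first sum of (\ref{rk3}), replace $(L_j,\de)$ by $\de\otimes L_{-j}$. As $\ga$ varies, this runs once through all rank two types of degree $-u$, where $u=3j-d\ge0$. In the second sum, $\de^*\otimes L_l$ runs once through all rank two types of negative degree.

A rank two type $\de$ of degree $-u$ is a choice of unordered pairs of weights $r_i/a_i,s_i/a_i$ with $r_i+s_i\in\{v_i(u),v_i(u)+a_i\}$. By Riemann--Roch,
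$$-\langle L_0,\de\rangle=c(u)-1+\#\{i\mid r_i+s_i\ge a_i\}.$$
To account for $\Phi_i(\de)$, we sum over ordered pairs and insert a factor $q$ when $r_i>s_i$. There are $a_i$ ordered pairs at $p_i$. Of these, $k_i(u)$ give the factor $1$, and $l_i(u)$ give $q^2$, and the rest give $q$. The terms of this kind therefore add up to
$$-\frac{\sum_{u\ge0}G_u+\sum_{u>0}G_u}{(1-q)^3(1-q^2)}=-\frac{\sum_{u=1}^a(G_{u-1}+G_u)}{(1-q)^4(1-q^2)},$$
where we have used $G_{u+a}=qG_u$.

\smallskip\noindent{\sc The terms with three line bundles.}
The triples $(j,k,l)$ with sum in $\{0,1,2\}$ correspond bijectively to the pairs $(x,y)=(j-k,k-l)\in\ZZ^2$. Put $u=2x+y=3j-d$ and $w=x+2y=d-3l$. With brackets denoting indicator functions, the coefficient of $z^3q^{e(x,y)}$ is
$$[u\ge0][y>0]+[w>0][x>0]-[x>0][y>0]=[u\ge0][w>0].$$
This identity is checked in the four cases for the signs of $x$ and $y$, using $2w=u+3y$ and $2u=w+3x$. Translation by $(2a,-a)$ raises $u$ by $3a$ and fixes $w$. Translation by $(-a,2a)$ does the same with $u$ and $w$ exchanged. Each raises $e$ by $2$. So these terms add up to
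$$\frac{\sum_{(x,y)\in\Pi}q^{e(x,y)}}{(1-q)^3(1-q^2)^2}.$$

Inserting the three totals into (\ref{Psum}) proves the theorem.
\end{proof}

\begin{cor}\label{growth}
For fixed $n\geq3$, the ratio $\tau_{SU(3)}(\Si)/a^2$ tends to $(n-2)(5n-11)/480$ as $\min_i a_i\to\infty$.
\end{cor}

\begin{proof}
Put $q=e^t$, so that $N=4\tau_{SU(3)}(\Si)\,t^4+O(t^5)$. Let $\theta_i,\phi_i$ ($1\le i\le n$) be independent random variables, uniform on $[0,1]$. Set $\sigma_i=\theta_i+\phi_i$, $\sigma_i'=\sigma_i+\{\sigma_i\}$ and $U_0=\{-\sum\sigma_i\}$. Choose $(U,W)\in[0,1)^2$ uniformly among the three solutions of
$$\textstyle 2U-W\equiv-\sum\theta_i,\qquad2W-U\equiv-\sum\phi_i\pmod 1 .$$
After division by $a^2$, the two sums in (\ref{N}) are Riemann sums. The sample points $(\theta_i,\phi_i)$ are $(r_i,s_i)/a_i$ in the first and $(v_i(x),v_i(y))/a_i$ in the second, where $(U,W)=(u,w)/3a$. Hence the Taylor coefficients of $N/a^2$ converge to those of $M_1-4M_2+3M_3$, where
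\begin{gather*}
M_1=\Big(\frac{1+q}2\Big)^n\Big(\frac{1+q+q^2}3\Big)^{n-1},\qquad
M_2=\Big(\frac{1+q}2\Big)^{n+1}\EE\, q^{U_0-2+\sum\sigma_i},\\
M_3=\EE\, q^{2U+2W-3+\sum\sigma_i'} .
\end{gather*}

We claim that, up to order $t^4$, we may treat $U_0,U,W$ as independent uniform variables which are also independent of the $\theta_i,\phi_i$. Both $U_0$ and the pair $(U,W)$ are uniform and independent of any $n-1$ of the pairs $(\theta_i,\phi_i)$. This proves the claim for $n\geq4$. For $n=3$, we must also show that the mixed central moments of $(U_0,\sigma_1,\sigma_2,\sigma_3)$, $(U,\sigma_1',\sigma_2',\sigma_3')$ and $(W,\sigma_1',\sigma_2',\sigma_3')$, of degree one in each entry, vanish. Given all the $\theta_i,\phi_i$, the conditional mean of $U$ depends only on the numbers $\psi_i=\{2\theta_i+\phi_i\}$. Given $\psi_i$, each of $\theta_i,\phi_i,\{\sigma_i\}$ is still uniform, so the centered variable $\sigma_i'-\frac32$ has conditional mean zero. This settles the case of $U$. For $W$ and $U_0$, argue in the same way with $\{\theta_i+2\phi_i\}$ and $\{\sigma_i\}$.

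The uniform distribution on $[0,1]$ has second and fourth cumulants $\frac1{12}$ and $-\frac1{120}$. For the uniform distribution on $\{0,\dots,k-1\}$, they are $\frac{k^2-1}{12}$ and $-\frac{k^4-1}{120}$. The variable $\sigma_i'$ has variance $\frac14$ and fourth central moment $2\int_0^1s(2s-\frac32)^4ds=\frac{47}{240}$, so its fourth cumulant is $\frac1{120}$. It follows that $M_1,M_2,M_3$ all have mean $\frac32n-1$, and that their cumulants are as follows.
$$\begin{array}{c|ccc}
&M_1&M_2&M_3\\ \hline
12\,\kappa_2&11n-8&5n+4&3n+8\\
120\,\kappa_4&80-95n&-17n-16&n-32
\end{array}$$
The fourth central moment is $\kappa_4+3\kappa_2^2$. Multiply $N$ by $q^{1-3n/2}$ and compare the coefficients of $t^4/24$. This gives $96\,\tau_{SU(3)}(\Si)/a^2\to(n-2)^2-\frac15(n-2)$.
\end{proof}

For $n=3$ the limit is $1/120$. This agrees with the top degree term $p^4q^4/120$ of the leading coefficient proposed in \cite{BHK2} for surgeries on the $(p,q)$ torus knot.

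\subsection{Parity}
Let $\la_C(\Si)\in\ZZ$ be Casson's invariant, with $\Si$ oriented as a singularity link, so that $\la_C(\Si(2,3,5))=-1$. Let $\saw{x}$ equal $\{x\}-\frac12$ for $x\notin\ZZ$ and $0$ for $x\in\ZZ$, and let $s(b,k)=\sum_{y\bmod k}\saw{y/k}\saw{by/k}$ be the Dedekind sum. We use three known formulas:
\begin{gather}
\chi\big(R^*(\Si,SU(2))\big)=-2\la_C(\Si),\label{FS}\\
-24\la_C(\Si)=3-\frac1a-2a+a\sum_i(1-a_i^{-2})+12\sum_is(b_i,a_i),\label{NW}\\
12k\,s(b,k)\equiv k+1-2\Big(\frac bk\Big)\pmod 8\qquad(k\text{ odd},\ \gcd(b,k)=1).\label{RG}
\end{gather}
Here $R^*$ denotes the irreducible locus and $(\frac bk)$ is the Jacobi symbol. See \cite{FS,Sa} for the first formula, \cite{FMS,NW} for the second and \cite{RG} for the third.

\begin{lem}\label{odd}
Let $\Omega$ be the Euler characteristic of the part of $R^*(\Si,SU(2))$ on which $h\mapsto I$ and no $x_i$ is sent to $-I$. Then $\Omega$ is even.
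\end{lem}

\begin{proof}
{\sc Case 1:} All the $a_i$ are odd.
Then $\Omega=\sum\chi(M_\de)$, summed over the types $\de\ne2L_0$ of rank two and degree zero. Suppose $\de$ has nonzero weights at $m$ points. Then $\de=L_y+L_{-y}$ for exactly $2^m$ integers $y$ with $0<y<a$. By (\ref{rk2}), the Poincar\'e polynomial of $M_\de$ is
$$\frac{(1+q)^m-\sum_yq^{c(2y)}}{(1-q)(1-q^2)} .$$
Multiply by $q^{-m/2}$, put $q=e^t$ and let $t\to0$. We obtain
$$4\chi(M_\de)=\sum_y\Big(\frac m4-\Big(c(2y)-\frac m2\Big)^2\Big),\quad\text{where}\quad c(2y)-\frac m2=2\saw{y/a}-\sum_i\saw{2yb_i/a_i}.$$

Now sum over $\de$, so that $y$ runs from $1$ to $a-1$, and expand the square. Products of terms with different indices $i$ sum to zero, by the Chinese remainder theorem. The sum of $\saw{y/a}$ over the class of $r$ modulo $a_i$ is $\saw{r/a_i}$. Thus
$$4\Omega=\frac a4\sum_i\Big(1-\frac1{a_i}\Big)-4s(1,a)-\sum_i\frac a{a_i}s(1,a_i)+4\sum_is(2b_i,a_i).$$
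Using $s(1,k)=(k-1)(k-2)/12k$ and (\ref{NW}), we find
$$12\Omega+24\la_C(\Si)=\frac{a^2-1}a+\sum_i\Big(12s(2b_i,a_i)-12s(b_i,a_i)-\frac a{a_i^2}\cdot\frac{a_i^2-1}2\Big).$$
Reduce this modulo $8$ in the ring of fractions with odd denominator. The first term on the right vanishes. By (\ref{RG}), the difference $12s(2b_i,a_i)-12s(b_i,a_i)$ is $4$ if $a_i\equiv\pm3\pmod8$ and is $0$ otherwise. The same is true of $(a_i^2-1)/2$. Hence $12\Omega\equiv0\pmod8$.

\smallskip\noindent{\sc Case 2:} One multiplicity, say $a_1$, is even.
Write $\Delta(a_1,\dots,a_n)=\pi_1\Si/\langle h\rangle$. Projection to $SO(3)$ identifies the $SU(2)$ representations of $\Delta(a_1,\dots,a_n)$ with the $SO(3)$ representations of $\Delta(a_1/2,a_2,\dots,a_n)$. Indeed, for $i>1$ the image of $x_i$ has a unique lift of odd order, and the product relation then determines the lift of $x_1$. The nontrivial $SO(3)$ representations of the latter group correspond in turn to the irreducible $SU(2)$ representations of $\pi_1\Si(a_1/2,a_2,\dots,a_n)$.

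By (\ref{FS}), the part of $R^*(\Si,SU(2))$ with $h\mapsto I$ therefore has even Euler characteristic. So does its subset where $x_1\mapsto\pm I$, which is identified in the same way with $R^*(\Si(a_2,\dots,a_n),SU(2))$. So does the subset where $x_1\mapsto I$, by Case 1. (Any of these spaces is empty if fewer than three of the relevant multiplicities exceed $1$.) The number $\Omega$ is the alternating sum of these three Euler characteristics.
\end{proof}

\begin{thm}\label{even}
The integer $\tau_{SU(3)}(\Si)$ is even for every Seifert fibered homology sphere $\Si$.
\end{thm}

\begin{proof}
The invariant vanishes for $S^3$, so let $n\ge3$. Write $\chi_c$ for the Euler characteristic with compact supports. By Theorem \ref{main},
$$\tau_{SU(3)}(\Si)=\chi_c\big(R^*(\Si,SU(3))\big)+\sum_{C\text{ mixed}}(m-2)\chi(C^\red).$$

Complex conjugation is a semialgebraic involution of $R^*(\Si,SU(3))$, so the first term has the parity of the Euler characteristic of the fixed set. A self-conjugate irreducible representation of odd dimension is real. Since $\Si$ is a homology sphere, every nontrivial $SO(3)$ representation of $\pi_1\Si$ is irreducible over $\CC$ and lifts uniquely to $SU(2)$. The fixed set is thus $R^*(\Si,SU(2))$, and the first term is even by (\ref{FS}).

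For a mixed component, let $m'$ be the number of $x_i$ whose images in $SU(2)$ are noncentral. Then $C^\red$ is a compact complex manifold of dimension $m'-3$. If $m'$ is even, then $\chi(C^\red)$ is even by Poincar\'e duality. So $m'\chi(C^\red)\equiv\chi(C^\red)\pmod 2$ in all cases. At most one $a_i$ is even, so $m=m'+1$ if some $x_i$ is sent to $-I$, and $m=m'$ otherwise. The second term is therefore congruent modulo $2$ to $\Omega$, which is even by Lemma \ref{odd}.
\end{proof}

\begin{thebibliography}{BHK2}
\bibitem[AB]{AB} M. F. Atiyah and R. Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.
\bibitem[BZ]{BZ} S. Bai and B. Zhang, {\it Equivariant Cerf theory and perturbative $SU(n)$ Casson invariants}, arXiv:2009.01118.
\bibitem[B1]{B1} H. U. Boden, {\it Representations of orbifold groups and parabolic bundles}, Comment. Math. Helv. {\bf 66} (1991), 389--447.
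\bibitem[B2]{B2} H. U. Boden, {\it Unitary representations of Brieskorn spheres}, Duke Math. J. {\bf 75} (1994), 193--220.
\bibitem[BH1]{BH1} H. U. Boden and C. M. Herald, {\it The $SU(3)$ Casson invariant for integral homology 3-spheres}, J. Differential Geom. {\bf 50} (1998), 147--206.
\bibitem[BH2]{BH2} H. U. Boden and C. M. Herald, {\it A connected sum formula for the $SU(3)$ Casson invariant}, J. Differential Geom. {\bf 53} (1999), 443--464.
\bibitem[BHK1]{BHK1} H. U. Boden, C. M. Herald and P. A. Kirk, {\it An integer valued $SU(3)$ Casson invariant}, Math. Res. Lett. {\bf 8} (2001), 589--603.
\bibitem[BHK2]{BHK2} H. U. Boden, C. M. Herald and P. A. Kirk, {\it The integer valued $SU(3)$ Casson invariant for Brieskorn spheres}, J. Differential Geom. {\bf 71} (2005), 23--83. Section numbers refer to arXiv:math/0311173.
\bibitem[BHi]{BHi} H. U. Boden and B. Himpel, {\it Splitting the spectral flow and the $SU(3)$ Casson invariant for spliced sums}, Algebr. Geom. Topol. {\bf 9} (2009), 865--902.
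\bibitem[BHu]{BHu} H. U. Boden and Y. Hu, {\it Variations of moduli of parabolic bundles}, Math. Ann. {\bf 301} (1995), 539--559.
\bibitem[BY]{BY} H. U. Boden and K. Yokogawa, {\it Rationality of moduli spaces of parabolic bundles}, J. London Math. Soc. {\bf 59} (1999), 461--478.
\bibitem[FS]{FS} R. Fintushel and R. J. Stern, {\it Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. {\bf 61} (1990), 109--137.
\bibitem[FMS]{FMS} S. Fukuhara, Y. Matsumoto and K. Sakamoto, {\it Casson's invariant of Seifert homology 3-spheres}, Math. Ann. {\bf 287} (1990), 275--285.
\bibitem[FuS]{FuS} M. Furuta and B. Steer, {\it Seifert fibred homology 3-spheres and the Yang--Mills equations on Riemann surfaces with marked points}, Adv. Math. {\bf 96} (1992), 38--102.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, {\it Intersection homology II}, Invent. Math. {\bf 72} (1983), 77--129.
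\bibitem[Ho]{Ho} Y. I. Holla, {\it Poincar\'e polynomial of the moduli spaces of parabolic bundles}, Proc. Indian Acad. Sci. Math. Sci. {\bf 110} (2000), 233--261.
\bibitem[Ka]{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem[KK]{KK} P. Kirk and E. Klassen, {\it Computing spectral flow via cup products}, J. Differential Geom. {\bf 40} (1994), 505--562.
\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, {\it Moduli of vector bundles on curves with parabolic structures}, Math. Ann. {\bf 248} (1980), 205--239.
\bibitem[Me]{Me} S. Meinhardt, {\it Donaldson--Thomas invariants vs.\ intersection cohomology for categories of homological dimension one}, arXiv:1512.03343.
\bibitem[NW]{NW} W. Neumann and J. Wahl, {\it Casson invariant of links of singularities}, Comment. Math. Helv. {\bf 65} (1990), 58--78.
\bibitem[Ni]{Ni} N. Nitsure, {\it Cohomology of the moduli of parabolic vector bundles}, Proc. Indian Acad. Sci. Math. Sci. {\bf 95} (1986), 61--77.
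\bibitem[RG]{RG} H. Rademacher and E. Grosswald, {\it Dedekind Sums}, Carus Math. Monographs 16, Math. Assoc. America, 1972.
\bibitem[Sa]{Sa} N. Saveliev, {\it Invariants for Homology 3-Spheres}, Encyclopaedia Math. Sci. 140, Springer, 2002.
\end{thebibliography}
\end{document}
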